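\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newcommand{\pomsp}{\mathsf{Pom}^{\mathsf{sp}}}
\newcommand{\terms}{\mathcal{T}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{A Kleene Theorem for Pomset Automata, \\ without Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomset automata model programs that fork and join.
Kapp\'e, Brunet, Luttik, Silva and Zanasi proved that the well-nested, finitely supported ones accept exactly the series-parallel rational languages, parallel star included.

We give a short, self-contained proof of this theorem.
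Both directions follow from one lemma, which describes the languages of an automaton as the least solution of a system of inclusions.
In place of derivatives, we use an automaton whose states are the subterms of the given expression.
An expression with $n$ subterms therefore needs at most $n+2$ states, where derivatives can produce exponentially many.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Kleene's theorem~\cite{kleene} says that rational expressions and finite automata describe the same sets of words.
For concurrent programs, words give way to partially ordered multisets (\emph{pomsets}), and rational expressions to the \emph{series-parallel rational} (\emph{spr}) expressions of Lodaya and Weil~\cite{lodaya-weil}.
Kapp\'e, Brunet, Luttik, Silva and Zanasi supplied a matching machine model, \emph{pomset automata}.
Their main theorem~\cite[Theorems~4.9 and~5.23]{kblsz19} translates spr-expressions into well-nested, finitely supported pomset automata, and back.

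Most of their proof goes into the translation of expressions, which generalises Brzozowski derivatives~\cite{brzozowski}.
Derivatives create new expressions, so one has to show that only finitely many arise up to a congruence, that they are properly nested, and that their traces can be taken apart and reassembled along each operator.
This takes sixteen lemmas, and three more to justify the congruence.
Later treatments~\cite{kblsz21,thesis} change the kind of derivative but keep this plan.

We show that no new expressions are needed.
A fork in which one thread does nothing is a procedure call, so the state for an expression can simply call the states for its operands.
This device occurs in~\cite[Section~6]{kblsz19}, where it simulates context-free grammars by automata that need not be well-nested.
Our observation is that, with one suitable transition for each of the two stars, it also proves the Kleene theorem.
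Finite support and well-nestedness can then be read off from the subterm order.

We also confine all reasoning about traces to a single lemma, which says that the languages of the states form the least solution of a system of inclusions.
In one direction we solve this system; in the other, it is the definition of the semantics of expressions.
The automata and the conditions on them are exactly those of~\cite{kblsz19}.
We assume no result of that paper, nor Kleene's theorem for words.

\medskip
Section~\ref{sec:prelim} fixes notation and solves linear systems.
Section~\ref{sec:pa} presents pomset automata and the least-solution lemma.
The two translations occupy Sections~\ref{sec:a2e} and~\ref{sec:e2a}.
Section~\ref{sec:related} compares the proof with earlier ones, and Section~\ref{sec:further} suggests how to continue.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pomset languages and expressions}

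Let $\Sigma$ be a finite alphabet.
A \emph{pomset} is a $\Sigma$-labelled poset, taken up to isomorphism.
The empty pomset is written $1$, and $a \in \Sigma$ also stands for the one-point pomset labelled $a$.
The \emph{parallel composition} $U \parallel V$ is the disjoint union of $U$ and $V$; the \emph{sequential composition} $U \cdot V$ additionally puts every point of $U$ below every point of $V$.
Both operations are associative with unit $1$.
Starting from $1$ and the letters, they generate the set $\pomsp$.

A \emph{language} is a subset of $\pomsp$.
Both compositions extend elementwise to languages, where they distribute over arbitrary unions.
We put $K^* = \bigcup_{n \geq 0} K^n$ and $K^\dagger = \bigcup_{n \geq 0} K^{(n)}$, where $K^0 = K^{(0)} = \set{1}$, $K^{n+1} = K \cdot K^n$ and $K^{(n+1)} = K \parallel K^{(n)}$.

\begin{definition}
The set $\terms$ of \emph{spr-expressions} is given by
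\[
e, f ::= 0 \mid 1 \mid a \in \Sigma \mid e + f \mid e \cdot f \mid e \parallel f \mid e^* \mid e^\dagger .
\]
The language $\sem{e}$ is obtained by reading $0$, $1$ and $a$ as $\emptyset$, $\set{1}$ and $\set{a}$, reading $+$ as union, and reading the other operators as above.
Languages of the form $\sem{e}$ are \emph{spr-languages}.
\end{definition}

\subsection{Linear systems}

The next two lemmas are classical for words~\cite{arden,conway}, and their proofs carry over to pomsets.

\begin{lemma}\label{lem:stars}
Let $K$ and $B$ be languages.
The least $Y$ with $B \cup K \cdot Y \subseteq Y$ is $K^* \cdot B$.
The least $Y$ with $\set{1} \cup (K \parallel Y) \subseteq Y$ is $K^\dagger$.
\end{lemma}
\begin{proof}
Each language satisfies its inclusion by distributivity.
Any $Y$ satisfying the inclusion contains $K^n \cdot B$, respectively $K^{(n)}$, by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:linear}
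Let $P$ be a finite set, and let $B_p$ and $M_{pt}$ be spr-languages for $p, t \in P$.
Then the system
\[
B_p \cup \bigcup_{t \in P} M_{pt} \cdot Y_t \subseteq Y_p \qquad (p \in P)
\]
has a componentwise least solution, which consists of spr-languages.
\end{lemma}
\begin{proof}
We use induction on $|P|$; the case $P = \emptyset$ is trivial.
Pick $u \in P$.
Given the other unknowns, Lemma~\ref{lem:stars} says that the least $Y_u$ satisfying the inclusion for $u$ is
\[
R(Y) = M_{uu}^* \cdot \Bigl( B_u \cup \bigcup_{t \neq u} M_{ut} \cdot Y_t \Bigr).
\]
Substituting $R(Y)$ for $Y_u$ in the other inclusions gives a system over $P \setminus \set{u}$, with spr coefficients $B_p \cup M_{pu} \cdot M_{uu}^* \cdot B_u$ and $M_{pt} \cup M_{pu} \cdot M_{uu}^* \cdot M_{ut}$.
Its least solution $Y$, extended by $Y_u = R(Y)$, consists of spr-languages and solves the original system.
If $Z$ also solves the original system, then $R(Z) \subseteq Z_u$, so $Z$ restricts to a solution of the smaller one.
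Hence $Y_t \subseteq Z_t$ for $t \neq u$, and $Y_u = R(Y) \subseteq R(Z) \subseteq Z_u$.
\end{proof}

\section{Pomset automata}\label{sec:pa}

We first recall the model from~\cite{kblsz19}.

\begin{definition}
A \emph{pomset automaton} (\emph{PA}) $A = \langle Q, \delta, \gamma, F \rangle$ has a possibly infinite set $Q$ of states, a set $F \subseteq Q$ of accepting states, and transition functions $\delta \colon Q \times \Sigma \to Q$ and $\gamma \colon Q^3 \to Q$.
It has distinguished states $\bot \notin F$ and $\top \in F$, and $\delta$ and $\gamma$ return $\bot$ whenever their first argument is one of these two.

The \emph{traces} $q \tr{U} q'$ of $A$ are generated by four rules:
\begin{enumerate}
\item[(T1)] $q \tr{1} q$;
\item[(T2)] $q \tr{a} \delta(q, a)$;
\item[(T3)] if $q \tr{U} q''$ and $q'' \tr{V} q'$, then $q \tr{U \cdot V} q'$;
\item[(T4)] if $r \tr{U} r' \in F$ and $s \tr{V} s' \in F$, then $q \tr{U \parallel V} \gamma(q, r, s)$.
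\end{enumerate}
The language $L_q$ of a state $q$ consists of all $U$ with $q \tr{U} q'$ for some $q' \in F$.
The PA \emph{accepts} the languages of its states.
\end{definition}

We call $\delta(q, a)$ and $\gamma(q, r, s)$ the \emph{targets} of the corresponding transitions from $q$, and $r$ and $s$ the \emph{threads} of the latter.
A transition is \emph{live} if its target is not $\bot$.

\begin{definition}
Let $\preceq$ be the least preorder on $Q$ such that $p \preceq q$ whenever $p$ is the target of a transition from $q$, or a thread of a live transition from $q$.
Write $p \prec q$ if $p \preceq q$ and $q \not\preceq p$.
The \emph{support} of $q$ is $\pi(q) = \set{p : p \preceq q}$, and $A$ is \emph{finitely supported} if all supports are finite.
\end{definition}

\subsection{Languages as least solutions}

Fix a PA $A$.
We compare families of languages $X = (X_q)_{q \in Q}$ componentwise, and write $L$ for the family $(L_q)_{q \in Q}$.
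Let $[q \in F]$ be $\set{1}$ if $q \in F$, and $\emptyset$ otherwise.

\begin{definition}
For a family $X$ and a state $q$, put
\[
\Phi_q(X) = [q \in F]
  \;\cup \bigcup_{\delta(q, a) \neq \bot} \set{a} \cdot X_{\delta(q, a)}
  \;\cup \bigcup_{\gamma(q, r, s) \neq \bot} (X_r \parallel X_s) \cdot X_{\gamma(q, r, s)} .
\]
We call $X$ a \emph{solution} of $A$ if $\Phi_q(X) \subseteq X_q$ for all $q \in Q$.
\end{definition}

Each $\Phi_q$ is monotone, and we always have $\Phi_\bot(X) = \emptyset$ and $\Phi_\top(X) = \set{1}$.
The following proof is the only one in which traces appear.

\begin{lemma}\label{lem:least}
$L$ is the least solution of $A$.
\end{lemma}
\begin{proof}
By (T1), $[q \in F] \subseteq L_q$.
By (T3), a trace $q \tr{U} t$ gives $\set{U} \cdot L_t \subseteq L_q$.
Applying this to the traces from (T2) and (T4) shows that $L$ is a solution.

Let $X$ be any solution.
Shrinking $X_\bot$ to $\emptyset$ leaves a solution, so we may assume that $X_\bot = \emptyset$.
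Then all transitions, live or not, satisfy
\begin{equation}\label{eq:steps}
\set{a} \cdot X_{\delta(q, a)} \subseteq X_q
\qquad \text{and} \qquad
(X_r \parallel X_s) \cdot X_{\gamma(q, r, s)} \subseteq X_q .
\end{equation}
We claim that $q \tr{U} q'$ implies $\set{U} \cdot X_{q'} \subseteq X_q$.
When $q' \in F$ we have $1 \in X_{q'}$, so this gives $U \in X_q$; hence the claim implies $L \subseteq X$.

We prove the claim by induction on the rules.
The case (T1) is trivial, and (T2) is the first half of~\eqref{eq:steps}.
For (T3), we have $\set{U \cdot V} \cdot X_{q'} \subseteq \set{U} \cdot X_{q''} \subseteq X_q$.
In (T4), both premises end in $F$, so the induction hypothesis gives $U \in X_r$ and $V \in X_s$, and the second half of~\eqref{eq:steps} applies.
\end{proof}

As a consequence, we can determine the languages of some states without knowing the others.
Given $P \subseteq Q$ and languages $Y = (Y_p)_{p \in P}$, let $L[Y]$ be the family that agrees with $Y$ on $P$ and with $L$ elsewhere.

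\begin{corollary}\label{cor:local}
If $\Phi_p(L[Y]) \subseteq Y_p \subseteq L_p$ for all $p \in P$, then $Y_p = L_p$ for all $p \in P$.
\end{corollary}
\begin{proof}
We have $L[Y] \subseteq L$, so $\Phi_q(L[Y]) \subseteq \Phi_q(L) \subseteq L_q$ for $q \notin P$.
Thus $L[Y]$ is a solution, and $L \subseteq L[Y]$.
\end{proof}

For instance, taking $P = \set{\top}$ and $Y_\top = \set{1}$ shows that $L_\top = \set{1}$.

\section{Automata to expressions}\label{sec:a2e}

Finite support alone does not make the languages of a PA series-parallel rational.
The additional condition of~\cite{kblsz19} limits how a state may fork into itself.

\begin{definition}
A state $q$ is \emph{sequential} if $\gamma(q, r, s) \neq \bot$ implies $r, s \prec q$.
It is \emph{recursive} if it is accepting, it is not sequential, and each of its live transitions has the form $\gamma(q, r, q) = \top$ with $r \prec q$; in particular, $\delta(q, a) = \bot$ for all $a$.
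A PA is \emph{well-nested} if each state is sequential or recursive.
\end{definition}

We apply Corollary~\ref{cor:local} twice: first to a recursive state, and then to the support of an arbitrary state.

\begin{lemma}\label{lem:recursive}
If $p$ is recursive, then $L_p = K^\dagger$, where $K = \bigcup_{\gamma(p, t, p) = \top} L_t$.
\end{lemma}
\begin{proof}
Since $L_\top = \set{1}$, every family $X \subseteq L$ satisfies
\[
\Phi_p(X) \subseteq \set{1} \cup (K \parallel X_p),
\]
with equality when $X = L$.
The equality and Lemma~\ref{lem:least} give $\set{1} \cup (K \parallel L_p) \subseteq L_p$, so $K^\dagger \subseteq L_p$ by Lemma~\ref{lem:stars}.
Take $P = \set{p}$ and $Y_p = K^\dagger$.
The displayed inclusion gives $\Phi_p(L[Y]) \subseteq Y_p$, and Corollary~\ref{cor:local} applies.
\end{proof}

\begin{lemma}\label{lem:threads}
Suppose that $\pi(q)$ is finite, and that $L_r$ and $L_s$ are spr-languages whenever $p \preceq q$ and $\gamma(p, r, s) \neq \bot$.
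Then $L_q$ is an spr-language.
\end{lemma}
\begin{proof}
Let $P = \pi(q)$; this set contains the targets and threads of all live transitions from its states.
For $p, t \in P$, put $M_{pt} = \emptyset$ if $t = \bot$, and otherwise
\[
M_{pt} = \set{a \in \Sigma : \delta(p, a) = t} \cup \bigcup_{\gamma(p, r, s) = t} (L_r \parallel L_s) .
\]
This is a finite union of spr-languages.
For $p \in P$, every family $X \subseteq L$ satisfies
\begin{equation}\label{eq:linear}
\Phi_p(X) \subseteq [p \in F] \cup \bigcup_{t \in P} M_{pt} \cdot X_t ,
\end{equation}
with equality when $X = L$.
Let $Y$ be the least solution of the system in Lemma~\ref{lem:linear}, with $B_p = [p \in F]$.
By the equality and Lemma~\ref{lem:least}, $(L_p)_{p \in P}$ solves this system too, so $Y_p \subseteq L_p$ for $p \in P$.
Now~\eqref{eq:linear} gives $\Phi_p(L[Y]) \subseteq Y_p$.
By Corollary~\ref{cor:local}, $L_q$ is the spr-language $Y_q$.
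\end{proof}

The first half of the Kleene theorem follows.

\begin{theorem}\label{thm:a2e}
For each state $q$ of a well-nested, finitely supported PA, one can construct $e_q \in \terms$ with $\sem{e_q} = L_q$.
\end{theorem}
\begin{proof}
We use induction on $|\pi(q)|$, and check the hypothesis of Lemma~\ref{lem:threads}.
Let $p \preceq q$ and $\gamma(p, r, s) \neq \bot$.
There are finitely many $t \prec p$, and each has $\pi(t) \subseteq \pi(q) \setminus \set{p}$, so each has an spr-language by induction.
This covers $r$, and also $s$ if $p$ is sequential.
If $p$ is recursive, then $s = p$, and $L_p$ is an spr-language by Lemma~\ref{lem:recursive}, because $\gamma(p, t, p) = \top$ implies $t \prec p$.

The formulas in Lemmas~\ref{lem:linear}, \ref{lem:recursive} and~\ref{lem:threads} are explicit, so this induction computes $e_q$ from the finite part of the automaton on $\pi(q)$.
\end{proof}

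\section{Expressions to automata}\label{sec:e2a}

Since $U \parallel 1 = U$, a transition $\gamma(q, r, \top) = t$ reads a pomset of $L_r$ and moves to $t$.
In other words, $q$ calls $r$ and resumes at $t$.
For $q$ to be sequential, the callee $r$ must lie strictly below $q$, but nothing is asked of $t$.
We may therefore take $t = q$, which implements the Kleene star.

\begin{definition}
Let $D \subseteq \terms$ contain $1$ and be closed under subterms.
The \emph{subterm automaton} $A_D$ has states $D \cup \set{\bot}$, where $\bot$ is a new non-accepting state and $\top$ is the expression $1$.
Its accepting states and live transitions are listed in Table~\ref{tab:automaton}; every other transition has target $\bot$.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcl|l}
state $e$ & accepting & live transitions & $\Phi_e(X)$ if $X_1 = \set{1}$ \\
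\hline
$0$             & no  & none                                    & $\emptyset$ \\
$1$             & yes & none                                    & $\set{1}$ \\
$a$             & no  & $\delta(e, a) = 1$                      & $\set{a}$ \\
$f + g$         & no  & $\gamma(e, f, 1) = \gamma(e, g, 1) = 1$ & $X_f \cup X_g$ \\
$f \cdot g$     & no  & $\gamma(e, f, 1) = g$                   & $X_f \cdot X_g$ \\
$f \parallel g$ & no  & $\gamma(e, f, g) = 1$                   & $X_f \parallel X_g$ \\
$f^*$           & yes & $\gamma(e, f, 1) = e$                   & $\set{1} \cup X_f \cdot X_e$ \\
$f^\dagger$     & yes & $\gamma(e, f, e) = 1$                   & $\set{1} \cup (X_f \parallel X_e)$
\end{tabular}
\caption{The subterm automaton. The last column is computed from the others.}\label{tab:automaton}
\end{table}

Expressions are compared as syntax trees, so exactly one row applies to each $e \in D$, and $\delta$ and $\gamma$ are functions.

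\subsection{Structural properties}

\begin{lemma}\label{lem:structure}
$A_D$ is finitely supported and well-nested.
\end{lemma}
\begin{proof}
For $e \in D$, let $S(e)$ consist of $1$, $\bot$ and the subterms of $e$, including $e$.
By the table, this finite set is downward closed under $\preceq$, so $\pi(e) \subseteq S(e)$.
Also, $\pi(\bot) = \set{\bot}$.

If $\gamma(e, r, s) \neq \bot$, then $e$ is a compound expression.
Apart from the second thread of $e = f^\dagger$, each thread $h$ is $1$ or a proper subterm of $e$; then $e \notin S(h)$, so $h \prec e$.
Thus all states not of the form $f^\dagger$ are sequential.
A state $e = f^\dagger$ is accepting, is not sequential because $e \not\prec e$, and has the single live transition $\gamma(e, f, e) = \top$, with $f \prec e$.
It is therefore recursive.
\end{proof}

\subsection{Language equivalence}

\begin{lemma}\label{lem:language}
In $A_D$, we have $L_e = \sem{e}$ for all $e \in D$.
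\end{lemma}
\begin{proof}
The last column of the table shows that $X_e = \sem{e}$, with $X_\bot = \emptyset$, is a solution.
Hence $L_e \subseteq \sem{e}$ by Lemma~\ref{lem:least}.

Since $L$ is a solution and $L_1 = \set{1}$, the entry in the last column, evaluated at $L$, is contained in $L_e$.
We deduce $\sem{e} \subseteq L_e$ by induction on $e$.
In the first six rows, the entry contains $\sem{e}$, because $\sem{f} \subseteq L_f$ and $\sem{g} \subseteq L_g$ for the operands, if any.
In the last two rows we get $\set{1} \cup \sem{f} \cdot L_e \subseteq L_e$ and $\set{1} \cup (\sem{f} \parallel L_e) \subseteq L_e$ respectively, and Lemma~\ref{lem:stars} applies.
\end{proof}

We apply Lemmas~\ref{lem:structure} and~\ref{lem:language} with $D$ consisting of $1$ and the subterms of $e$, and again with $D = \terms$.
This gives the second half of the Kleene theorem.

\begin{theorem}\label{thm:e2a}
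For each $e \in \terms$ with $n$ distinct subterms, one can construct a well-nested PA with at most $n + 2$ states that accepts $\sem{e}$.
Moreover, the single well-nested, finitely supported PA $A_\terms$ has $L_e = \sem{e}$ for all $e \in \terms$.
\end{theorem}

Theorems~\ref{thm:a2e} and~\ref{thm:e2a} together yield the correspondence of~\cite{kblsz19}.

\begin{corollary}
A pomset language is series-parallel rational if and only if some well-nested, finitely supported PA accepts it.
\end{corollary}

\section{Related work}\label{sec:related}

The theorem is due to Kapp\'e et al.~\cite{kblsz19}, who had earlier proved it without the parallel star~\cite{kblsz17}.
The closest precedent for our argument is their proof that finite PAs accept the context-free pomset languages~\cite[Theorem~6.1]{kblsz19}.
That proof takes subterms of productions as states, has our transitions for $a$, $f \cdot g$ and $f \parallel g$, and chooses between productions as we choose between summands.
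It does not give the Kleene theorem as it stands.
For the usual productions $Z \to 1 \mid f \cdot Z$ of a star, it makes $f \cdot Z$ a thread of a transition from $Z$, while $Z \preceq f \cdot Z$; this violates well-nestedness.
The last two rows of Table~\ref{tab:automaton} remove the obstacle.
We can then do without the congruence, the cover-closed sets, the two depth measures and the eight lemmas on constructing and deconstructing traces in~\cite[Section~5]{kblsz19}.

Our system $\Phi$ corresponds to the grammar that the same proof attaches to a PA, and reading a grammar as a system with a least solution goes back to Ginsburg and Rice~\cite{ginsburg-rice}.
Corollary~\ref{cor:local} is a form of Beki\'c's principle~\cite{bekic} that such systems can be solved one part at a time.
Linear systems have also been used for pomset languages before~\cite{kbsz18,thesis}.
In Section~\ref{sec:a2e}, the induction along dependencies and the statement of Lemma~\ref{lem:recursive} come from~\cite[Section~4]{kblsz19}.
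The saving there is smaller than in the other direction.
By solving for a whole support at once, we need not factor traces into unit traces, partition a class of mutually dependent states, or track where a trace leaves that class.

The later paper~\cite{kblsz21} moves to non-deterministic PAs and omits the parallel star.
It uses Antimirov's derivatives~\cite{antimirov} in one direction and the method of McNaughton and Yamada~\cite{mcnaughton-yamada} in the other.
Kapp\'e's thesis~\cite{thesis} also proceeds by derivatives, and Wang~\cite{wang} follows this route for step automata, again with depth measures and a trace lemma for each operator.
Lodaya and Weil~\cite{lodaya-weil} translate expressions compositionally, as we do, in the manner of Thompson~\cite{thompson}.
Their branching automata, however, have transition relations where PAs have functions.

Derivatives do offer something that is not part of the theorem and that our construction lacks.
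The derivative automaton forks only on account of $\parallel$ and $\dagger$, so on a classical rational expression it is an ordinary deterministic automaton.
Ours also forks for $+$, $\cdot$ and $*$, and its calls resemble Thompson's $\epsilon$-transitions.
The price of avoiding them is size.
A deterministic automaton for $(a + b)^* \cdot a \cdot (a + b)^n$ must remember the last $n + 1$ letters, so the derivative automaton has at least $2^{n+1}$ states in the support of this expression, while Theorem~\ref{thm:e2a} gives $O(n)$.

\section{Further work}\label{sec:further}

After Lemma~\ref{lem:least}, our reasoning about languages uses only the monoid laws, distributivity and least solutions.
It would be worthwhile to replay it within the axioms of bi-Kleene algebra, so that translating an expression to an automaton and back gives a provably equal expression.
This could be a first step in the automata-based completeness proof proposed in~\cite{kblsz19}.

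One may also ask whether the small automata of Theorem~\ref{thm:e2a} help to decide equivalence of expressions.
The procedure of~\cite{kblsz21} first brings automata into a restricted form, and we do not know how much of the saving survives that step.

\end{document}
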